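\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Primitive set-homogeneous binary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relational structure is \emph{set-homogeneous} if any two isomorphic finite substructures lie in the same orbit of its automorphism group. We classify, for all finite binary languages at once, the countably infinite set-homogeneous structures which have primitive automorphism group and are not homogeneous. They form two infinite families, obtained by colouring the pairs from a dense subset of a circle. We also construct a transitive set-homogeneous binary structure whose automorphism group is not that of any homogeneous structure in a finite relational language.
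\end{abstract}

\maketitle

\section{Introduction}

A relational structure $M$ is \emph{homogeneous} if every isomorphism between finite substructures is induced by an automorphism. It is \emph{set-homogeneous} if it satisfies the weaker requirement, due to Fra\"{\i}ss\'e, that isomorphic finite substructures lie in the same orbit of $\Aut(M)$. The basic question about the second notion is how much weaker it really is.

For finite graphs the two notions coincide \cite{ronse,enomoto}. Droste, Giraudet, Macpherson and Sauer \cite{dgms} found an infinite graph $R(3)$ which separates them, and showed that up to complementation it is the only countable set-homogeneous graph in which homogeneity fails on at most three vertices. Gray, Macpherson, Praeger and Royle \cite{gmpr} classified the finite set-homogeneous digraphs, allowing edges as well as arcs. They also classified the countably infinite ones, without edges, in which homogeneity fails on two vertices; exactly one of these, called $T(4)$, has primitive automorphism group. Hypergraphs are studied in the same spirit in \cite{ahm}.

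These results on infinite structures each concern one language, and assume that homogeneity fails on a very small set. In this paper we remove both restrictions for primitive binary structures.

\bigskip\noindent
\textbf{Definitions.}
\begin{enumerate}[(a)]
\item A \emph{binary structure} is a structure $M$ with finitely many relations, each of arity at most two. The \emph{colour} $c(x,y)$ of an ordered pair of distinct points is its isomorphism type. A colour is \emph{symmetric} if it is unchanged when the pair is reversed. The partition of the pairs into colours determines all partial isomorphisms, and we do not distinguish between structures with the same partition. We call $M$ \emph{transitive} or \emph{primitive} if $\Aut(M)$ is so.

\item For $n\geq 3$, take a countable dense subset of the circle $\R/n\Z$ in which no two points differ by an integer. The \emph{index} $i(x,y)$ is the element $i\in\Z_n$ with $y-x\in(i,i+1)$. Thus $i(y,x)=-1-i(x,y)$. Colouring each pair by its index gives a structure $S(n)$. By back-and-forth, $S(n)$ is homogeneous and is unique up to isomorphism; see \cite{camtree} and \cite[Section 6]{gmpr}.

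\item The structure $T(n)$ is obtained from $S(n)$ by merging the two colours $0$ and $-1$. The structure $R(n)$ is obtained by merging $i$ and $-1-i$ for every $i$; in other words, a pair is coloured by the integer part of its distance on the circle.
\end{enumerate}
This agrees with the existing names $R(3)$ and $T(4)$, and $T(3)=R(3)$. (The imprimitive digraphs $R_n$ of \cite{gmpr} are different objects.) Our main result is the following.

\begin{theorem}\label{main}
A countably infinite primitive binary structure is set-homogeneous if and only if it is one of the following:
\begin{enumerate}[(i)]
\item a homogeneous structure;
\item $T(n)$, for some $n\geq 4$;
\item $R(n)$, for some odd $n\geq 3$.
\end{enumerate}
Each structure in {\rm(ii)} and {\rm(iii)} is primitive, and has an isomorphism between $3$-element substructures which does not extend to an automorphism.
\end{theorem}

The homogeneous structures in (i) have been classified only for a few languages, as in \cite{cherlin}, and our proof uses no such classification. An \emph{s-digraph} in the sense of \cite{gmpr} has arcs, edges and unrelated pairs, and its \emph{complement} is formed by reversing the arcs and exchanging edges with unrelated pairs. Counting the symmetric and asymmetric colours in (ii) and (iii) gives the next statement.

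\begin{corollary}
Up to complementation, the countably infinite primitive s-digraphs which are set-homogeneous but not homogeneous are $R(3)$, $T(4)$ and $T(5)$.
\end{corollary}

A structure is \emph{homogenizable} \cite{cov} if some homogeneous structure in a finite relational language, of any arity, has the same domain and the same automorphism group. One might hope that every set-homogeneous binary structure is at least homogenizable. Without primitivity, even this fails.

\begin{theorem}\label{wild}
There is a countably infinite transitive set-homogeneous binary structure which is not homogenizable.
\end{theorem}

\begin{notation}
Throughout, $G=\Aut(M)$, acting on the right. We write $G_B$ for the pointwise stabiliser of $B$, and $a\equiv_B b$ if the tuples $a,b$ lie in the same $G_B$-orbit. We put $[L]=\{1,\dots,L\}$.

A point $z\notin\{x,y\}$ \emph{separates} $x$ and $y$ if $c(z,x)\neq c(z,y)$. For a colour $d$, points $x,y\in A$ are \emph{$d$-twins in $A$} if $c(x,y)=d$ and no point of $A$ separates them. If $d$ is symmetric, then being equal or $d$-twins is an equivalence relation on $A$. The colour between two given classes is constant, and a set of class representatives has no $d$-twins.
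\end{notation}

A permutation group is \emph{highly homogeneous} (respectively, \emph{highly transitive}) if for every $k$ it is transitive on $k$-sets (respectively, on $k$-tuples of distinct points). We use three standard results, for which see \cite{cambook}, \cite{grs} and \cite{cam76} respectively.

\begin{fact}\label{facts}\
\begin{enumerate}[(i)]
\item {\rm(Neumann's lemma)} If a group $H$ acts on a set with finite subsets $X,Y$, and every point of $X$ has infinite orbit, then $X^h\cap Y=\varnothing$ for some $h\in H$.
\item {\rm(Product Ramsey theorem)} Given $k_1,\dots,k_n,N,q$, for large $L$ the following holds. If the tuples $(J_1,\dots,J_n)$, with $J_t$ a $k_t$-subset of $[L]$, are divided into $q$ parts, then there are $N$-sets $I_t\subseteq[L]$ such that all those with $J_t\subseteq I_t$ for every $t$ lie in one part.
\item {\rm(Cameron)} A highly homogeneous group of infinite degree which is not highly transitive preserves a linear or circular order up to reversal.
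\end{enumerate}
\end{fact}

The \emph{pattern} of a pair $\eta,\eta'\in[L]^n$ is the word in $\{<,=,>\}^n$ which records how each $\eta_t$ compares with $\eta'_t$. By repeated use of (ii), a function on such pairs with boundedly many values depends only on the pattern, once we pass to a suitable product of $N$-sets.

The examples are treated in Section~\ref{secex}. The proof that there are no others has two halves. In Sections~\ref{secrank} and~\ref{secacl} we show that a primitive set-homogeneous binary structure has rank one and trivial algebraic closure. Related results are known for homogeneous binary structures: these have finite rank \cite{simon}, and Koponen \cite{kop} showed that those with simple theory have trivial dependence, and rank one if primitive. In Section~\ref{seccircle} we use trivial algebraic closure to replace points by many copies of themselves. This shows that a failure of homogeneity must come from a hidden linear order on a set of twins, and we glue these orders into a circle. The use of rigid extensions goes back to \cite{dgms}, and the idea of gluing local orders is taken from Simon's work \cite{simon} on NIP structures. Theorem~\ref{wild} is proved in Section~\ref{secwild}.

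\section{Two families of set-homogeneous structures}\label{secex}

As in the treatment of $T(4)$ in \cite{gmpr}, the method is to rearrange an isomorphism within twin classes.

\begin{proposition}\label{examples}
Let $M$ be $T(n)$ with $n\geq4$, or $R(n)$ with $n\geq 3$ odd. Then $M$ is primitive and set-homogeneous, and some isomorphism between $3$-element substructures does not extend to an automorphism.
\end{proposition}

\begin{proof}
Let $\gamma_i$ be the colour of the pairs of index $i$, and $d=\gamma_0=\gamma_{-1}$. Pairs of colour $d$ will be called \emph{close}, and twins will mean $d$-twins. Note that $\gamma_i=\gamma_{i+1}$ only for $i=-1$.

A non-trivial congruence has a class containing an arc $\{y:i(x,y)=i\}$, and hence a close pair. It then identifies all close pairs, so is universal. Thus $M$ is primitive.

Suppose that $i(x,y)=0$, that $w$ lies on the short arc between $x$ and $y$, and that $z$ is any other point. Then
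\begin{equation}\label{index}
i(z,y)-i(z,x)\in\{0,1\}\quad\text{and}\quad i(z,w)\in\{i(z,x),i(z,y)\}.
\end{equation}
So every point which separates $x,w$ also separates $x,y$. The converse fails when $z+1$ lies between $w$ and $y$. Hence no automorphism fixes $x$ and interchanges $w$ and $y$.

Now let $A$ be finite. By \eqref{index}, a point of $A$ between two twins is a twin of both. A twin class $K$ lies in an arc of length less than $1$, so is linearly ordered by the relation $i(x,y)=0$. For $z\in A\setminus K$ the index $i(z,\cdot)$ is constant on $K$, since otherwise \eqref{index} would put $z$ between two points of $K$. Thus the structure induced on $A$ by $S(n)$ is determined by that on a set of representatives, together with the sizes of the classes.

As $S(n)$ is homogeneous, it suffices to show that an isomorphism $\phi$ between finite sets without twins preserves indices. For $R(n)$ we may also allow $\phi$ to replace $i$ by $-1-i$ throughout, since an isomorphism from $S(n)$ to its mirror image is an automorphism of $R(n)$.

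In $T(n)$ only the close pairs need attention. If $i(x,y)=0$ and $z$ separates $x,y$, then $c(z,y)$ is the successor of $c(z,x)$ in the cyclic list $(d,\gamma_1,\dots,\gamma_{n-2})$. This list has length at least three, so $\phi$ cannot reverse the pair.

For $R(n)$ put $\lambda(x,y)=2i(x,y)+1\in\Z_n$. This is antisymmetric and determines the index, and the colour of a pair is $\pm\lambda$. Close pairs have $\lambda=\pm1$, and the sum of $\lambda$ round any triangle is $\pm1$. Give a pair in the domain of $\phi$ the sign $0$ if $\lambda=0$, and otherwise the sign $+$ or $-$ according as $\phi$ preserves or negates $\lambda$. Call a triangle \emph{mixed} if it has sides of both signs $+$ and $-$. In a mixed triangle, let $\lambda_1,\lambda_2,\lambda_3$ be the values round it, where the first side is the only one of its non-zero sign. Then $\lambda_1+\lambda_2+\lambda_3$ and $-\lambda_1+\lambda_2+\lambda_3$ are $1$ and $-1$ in some order. So $\lambda_1=\pm1$ and $\lambda_2+\lambda_3=0$, which proves:
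\begin{itemize}
\item[$(*)$] a mixed triangle $xyz$ has no side of sign $0$, and if $xy$ is the side of minority sign then $x,y$ are close and $\lambda(z,x)=\lambda(z,y)$.
\end{itemize}

Suppose that there is a mixed triangle, say with $xy$ positive and $zx,zy$ negative. Let $w$ separate $x$ and $y$. By $(*)$ the triangle $xyw$ is not mixed. So $wx$ and $wy$ are non-negative and not both zero; say $wx$ is positive. Then $zxw$ is mixed. If $zw$ is negative, then $\lambda(z,w)=\lambda(z,x)=\lambda(z,y)$, so $w$ is close to both $x$ and $y$. If $zw$ is positive, then $zyw$ is mixed too, so $wy$ is positive and $\lambda(w,x)=\lambda(w,z)=\lambda(w,y)$. Both conclusions contradict the choice of $w$.

Hence the sign is constant on each component of the graph of non-zero pairs. If this graph is disconnected, each component lies in an arc $\{y:\lambda(z,y)=0\}$ and consists of twins, so is a single point. In either case all non-zero pairs have the same sign, as required.
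\end{proof}

\section{Proof of Theorem~\ref{main}: rank and independence}\label{secrank}

In this section $M$ is any countably infinite set-homogeneous binary structure. Then $G$ has finitely many orbits on each $M^k$, so $M$ is $\omega$-categorical. Here and in Section~\ref{secacl}, tuples and parameter sets are finite and are taken from $M^{\rm eq}$, whose elements are the classes of $G$-invariant equivalence relations on powers of $M$. Tuples from $M$ itself are \emph{real}. An element lies in $\acl(B)$ if its $G_B$-orbit is finite, and in $\dcl(B)$ if it is fixed by $G_B$. We use the rank of Cherlin and Hrushovski; see \cite[Section 2.2]{ch} and \cite[Section 2.4]{simon}.

\begin{fact}\label{rank}\
\begin{enumerate}[(i)]
\item $\rk(a/B)=0$ if and only if $a\in\acl(B)$. Also $\rk(a/B)\geq n+1$ if and only if there are $D\supseteq B$ and $e\in\acl(Da)\setminus\acl(D)$ with $\rk(a/De)\geq n$.
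\item If the points of $M$ have finite rank, then so do all tuples, and $\rk(ab/B)=\rk(a/Bb)+\rk(b/B)$.
\item If $\rk(a/B)$ is finite and $D\supseteq B$, there is $a'\equiv_B a$ with $\rk(a'/D)=\rk(a/B)$.
\end{enumerate}
\end{fact}

A \emph{chain} is a sequence of distinct points $x_1,\dots,x_k$ of $M$ with $c(x_i,x_j)$ constant for $i<j$.

\begin{lemma}\label{blocks}
Let $\rho$ be a symmetric $G_B$-invariant relation on $M$. For large $N$, no chain can be divided into $N$ blocks of size $N$ so that $\rho$ holds within blocks and fails between blocks.
\end{lemma}

\begin{proof}
Suppose that such chains exist for all $N$. We may assume that $B$ is real. Passing to subchains, we may also assume that they avoid $B$, that they all have the same colour, and that all their points have the same colours to $B$. Let $I$ be one of them, with $N>2|B|+1$. By Ramsey's theorem, a much longer one contains a chain $J$ of length $N^2$ in which, for each $k\leq|B|+2$, the increasing $k$-tuples lie in one $G_B$-orbit.

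As $B\cup I\cong B\cup J$, there is $g\in G$ with $(B\cup I)^g=B\cup J$. The points of $B^g\cap J$ cut $J\setminus B^g$ into at most $|B|+1$ intervals. Two increasing pairs from the same interval are conjugate over $B^g$, so $\rho^g$ is constant on each interval. Hence $I$ is covered by $|B|+1$ sets on which $\rho$ is constant, together with at most $|B|$ further points. Each such set has at most $N$ points, so $N^2\leq(2|B|+1)N$, a contradiction.
\end{proof}

\begin{lemma}\label{finiterank}
Every point $a\in M$ has finite rank.
\end{lemma}

\begin{proof}
Suppose that $\rk(a)\geq n$, where $n$ exceeds the number of colours. By Fact~\ref{rank}(i) there are $B_0\subseteq\dots\subseteq B_n$ and $e_i\in B_i$ with $e_i\in\acl(B_{i-1}a)\setminus\acl(B_{i-1})$. Put $G_i=G_{B_i}$ and
\[
F_i(x)=\{e_i^g: g\in G_{i-1},\ a^g=x\}.
\]
This is a finite set of elements with infinite $G_{i-1}$-orbits. Let $\rho_i(x,y)$ mean that $F_i(x)\cap F_i(y)\neq\varnothing$. Then $\rho_i$ is $G_{i-1}$-invariant, and holds throughout the orbit $a^{G_i}$.

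Fix $N$ as in Lemma~\ref{blocks} for all the $\rho_i$, and let $L$ be large. Put $W_n=\{a\}$. Given a finite set $W_i\subseteq a^{G_i}$, use Neumann's lemma to choose $g_{i,1},\dots,g_{i,L}\in G_{i-1}$ so that $\rho_i$ fails between the $L$ corresponding translates of $W_i$. Let $W_{i-1}$ be the union of these translates. For $\eta\in[L]^n$ put $a_\eta=a^{g_{n,\eta_n}\cdots g_{1,\eta_1}}$. If $\eta,\eta'$ agree before the $i$th place, and $h=g_{i-1,\eta_{i-1}}\cdots g_{1,\eta_1}$, then
\begin{equation}\label{tree}
\rho_i^h(a_\eta,a_{\eta'})\iff\eta_i=\eta'_i.
\end{equation}
In particular the $a_\eta$ are distinct.

After applying Fact~\ref{facts}(ii) and relabelling, $c(a_\eta,a_{\eta'})$ depends only on the pattern for $\eta,\eta'\in[N^2]^n$. Let $\pi_i$ be the pattern with $=$ before the $i$th place and $<$ from there on. There are $i<j$ such that $\pi_i$ and $\pi_j$ give the same colour. For $s,t\in[N]$ let $\eta(s,t)$ have entry $1$ before place $i$, entry $s$ in places $i,\dots,j-1$, and entry $(s-1)N+t$ in the remaining places. In lexicographic order the points $a_{\eta(s,t)}$ form a chain. By \eqref{tree}, dividing it into blocks according to $s$ and translating by $h^{-1}$ contradicts the choice of $N$.
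\end{proof}

We write $a\perp_C b$, and call $a,b$ \emph{independent} over $C$, if $\rk(a/Cb)=\rk(a/C)$. By additivity this is symmetric, and $a\perp_C bb'$ holds if and only if $a\perp_C b$ and $a\perp_{Cb}b'$. Fact~\ref{rank} has the following consequence.
\begin{itemize}
\item[$(\dagger)$] If $\rk(a/C)\geq1$ and $b$ is any tuple, there are $D\supseteq C$ with $D\perp_C ab$, and $e\in\acl(Da)$ with $\rk(e/D)=1$.
\end{itemize}
Indeed, take $D,e$ from part (i) with $n+1=\rk(a/C)$. Additivity gives $D\perp_C a$ and $\rk(e/D)=1$, and by (iii) we may arrange that $D\perp_{Ca}b$.

The next proof rests on the observation that isomorphic finite subsets of $M$ have the same rank, since rank does not depend on how a set is enumerated. We compare a dependent array with an independent one, in the spirit of Macpherson's proof \cite{mac} that a homogeneous structure in a finite relational language interprets no infinite group.

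\begin{lemma}\label{triangle}
There do not exist $x,y,z$, each of rank one over $C$ and pairwise independent over $C$, with $\rk(xyz/C)=2$.
\end{lemma}

\begin{proof}
Suppose otherwise. Replacing $C$ by a real tuple which defines it and is independent from $xyz$ over it, we may assume that $C$ is real. In this proof rank, independence and algebraic closure are taken over $C$. Each of $x,y,z$ is algebraic over the other two.

\medskip\noindent
\emph{Claim.} For arbitrarily large $n$ there are independent elements $y_1,\dots,y_n$ of rank one, and $w\equiv_C x$, such that each of $w,y_1,\dots,y_n$ is algebraic over the others.

\medskip\noindent
\emph{Proof of Claim.} Put $x_0=x$. Choose $v_{k+1},x_{k+1}$ so that $(x_k,v_{k+1},x_{k+1})$ is conjugate over $C$ to $(x,y,z)$ for even $k$, and to $(z,y,x)$ for odd $k$, with the new elements independent over $x_k$ from the earlier ones. Then $x_0,v_1,\dots,v_k$ are independent. Each $x_j$ with $j\le k$ is algebraic over $x_0,v_1,\dots,v_j$ and also over $v_{j+1},\dots,v_k,x_k$, and $v_j$ is algebraic over $x_{j-1},x_j$. So for even $k$ we may take $w=x_k$ and $(y_1,\dots,y_n)=(x_0,v_1,\dots,v_k)$. This proves the claim.

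\medskip
Fix a real tuple $s$ with $x\in\dcl(s)$, and put $r=\rk(s/x)$. Let $q$ be the number of $G_C$-orbits on $M^{2|s|}$. Apply the claim with $n>q^3$, fix $N>n$, and let $L$ be large.

For $t=1,\dots,n$ in turn, replace $y_t$ by $L$ independent conjugates of it over $C$ and all the other elements currently in the list. This produces an independent family $(y_t^l:t\in[n],\,l\in[L])$ such that $y^\eta=(y_1^{\eta_1},\dots,y_n^{\eta_n})$ is conjugate over $C$ to $(y_1,\dots,y_n)$ for every $\eta\in[L]^n$. Choose $w_\eta$ with $(w_\eta,y^\eta)\equiv_C(w,y_1,\dots,y_n)$. Then choose tuples $s_\eta$, one at a time, so that $(s_\eta,w_\eta)\equiv_C(s,x)$ and $s_\eta$ is independent over $w_\eta$ from everything chosen before. By additivity, for every $E\subseteq[L]^n$,
\begin{equation}\label{lift}
\rk(s_\eta:\eta\in E)=\rk(w_\eta:\eta\in E)+r|E|.
\end{equation}

After applying Fact~\ref{facts}(ii) and relabelling, the $G_C$-orbit of $(s_\eta,s_{\eta'})$ depends only on the pattern for $\eta,\eta'\in[N^2]^n$. To each $m\in[n]$ associate the triple of orbits given by the patterns which have $<$ in the first $m$ places and are constantly $<$, $=$ or $>$ afterwards. As $n>q^3$, some $m<m'$ have the same triple. For $i,j\in[N]$ put
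\[
\eta(i,j)=(\underbrace{i,\dots,i}_{m},j,\dots,j),\qquad
\zeta(i,j)=(\underbrace{i,\dots,i}_{m},\underbrace{p,\dots,p}_{m'-m},j,\dots,j),
\]
where $p=(i-1)N+j$. Then
\[
(s_{\eta(i,j)},s_{\eta(i',j')})\equiv_C(s_{\zeta(i,j)},s_{\zeta(i',j')}).
\]
For $i=i'$ this holds because the patterns are equal, and for $i<i'$ it holds by the choice of $m,m'$. Since $M$ is binary, the map which fixes $C$ and sends each $s_{\eta(i,j)}$ to $s_{\zeta(i,j)}$ is an isomorphism. By set-homogeneity and \eqref{lift}, the families $(w_{\eta(i,j)})$ and $(w_{\zeta(i,j)})$ have the same rank.

The first family is algebraic over the $y_t^l$ with $l\leq N$, so has rank at most $nN$. Over the $y_t^l$ with $t\neq m'$, the element $w_{\zeta(i,j)}$ is interalgebraic with $y_{m'}^{(i-1)N+j}$. So the second family has rank $N^2>nN$, a contradiction.
\end{proof}

We now reduce to rank one, as is done for superstable theories in \cite{goode}.

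\begin{proposition}\label{trivial}
If $a\perp_C b$ and $a\perp_C b'$, then $a\perp_C bb'$.
\end{proposition}

\begin{proof}
Take a counterexample with $\rk(a/C)+\rk(b/C)+\rk(b'/C)$ minimal. All three ranks are positive.

Suppose that $\rk(a/C)\geq2$. By $(\dagger)$ we may enlarge $C$, independently from $abb'$, so that some $e\in\acl(Ca)$ has rank one over $C$. If $e\not\perp_C bb'$, then $(e,b,b')$ is a smaller counterexample. Otherwise $(a,b,b')$ is a smaller counterexample over $Ce$. Hence $\rk(a/C)=1$.

Suppose that $\rk(b/C)\geq2$, and in the same way take $e\in\acl(Cb)$ of rank one. If $a\not\perp_C eb'$, then $(a,e,b')$ is a smaller counterexample. Otherwise $(a,b,b')$ is a smaller counterexample over $Ce$. Hence $b$, and likewise $b'$, has rank one over $C$.

Now $a\in\acl(Cbb')\setminus\acl(Cb)$, so $b'\notin\acl(Cb)$. Thus $a,b,b'$ contradict Lemma~\ref{triangle}.
\end{proof}

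In particular, a pairwise independent family is independent.

\section{Proof of Theorem~\ref{main}: algebraic closure}\label{secacl}

We keep the conventions of Section~\ref{secrank}, and assume in addition that $M$ is primitive.

\begin{lemma}\label{coordinate}
For $a\in M$ there is $u\in\acl(a)$ with $\rk(u)=1$.
\end{lemma}

\begin{proof}
Call $(C,e)$ \emph{good} if $C\perp a$, $e\in\acl(Ca)$ and $\rk(e/C)=1$. Good pairs exist by $(\dagger)$. For each of them put
\[
X(C,e)=\{y\in M: e\in\acl(Cy)\}.
\]
If $C'\supseteq C$ and $C'\perp a$, then $e\perp_C C'$. So $(C',e)$ is good, and $X(C',e)=X(C,e)$ by Proposition~\ref{trivial}.

By the same proposition, a finite union of sets independent from $a$ is independent from $a$. So finitely many good pairs may be assumed to have the same $C$. Among more than $\rk(a)$ such pairs, two of the elements $e$ must be dependent over $C$. They are then interalgebraic over $C$, and give the same set. Hence there are only finitely many sets $X(C,e)$, and they are permuted by $G_a$.

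Let $X=X(C,e)$ be one of them. It is definable over $Ce$. Let $u\in M^{\rm eq}$ be its canonical parameter, so that $G_u$ is the setwise stabiliser of $X$. Then $u\in\acl(a)\cap\dcl(Ce)$, whence $\rk(u)=\rk(u/C)\leq1$. Suppose that $\rk(u)=0$. Then there is $a'\equiv_u a$ with $a'\perp a$, and $a'\in X$ because $a\in X$. But $Ca'\perp a$, so $(Ca',e)$ is good and $e\notin\acl(Ca')$, a contradiction.
\end{proof}

\begin{proposition}\label{rankone}
The points of $M$ have rank one, and for every finite $X\subseteq M$ all orbits of $G_X$ on $M\setminus X$ are infinite.
\end{proposition}

\begin{proof}
On the $G$-orbit of the element $u$ above, interalgebraicity is an equivalence relation with finite classes. Let $\Omega$ be the set of classes. Its elements have rank one and are pairwise independent. By Proposition~\ref{trivial},
\begin{equation}\label{noalg}
\acl(Z)\cap\Omega=Z\quad\text{for all finite }Z\subseteq\Omega.
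\end{equation}
For $a\in M$, the set $\acl(a)\cap\Omega$ has some fixed finite size $m\geq1$. The map $a\mapsto\acl(a)\cap\Omega$ is equivariant and non-constant, so by primitivity it is injective. We may therefore regard $M$ as a $G$-orbit of $m$-subsets of $\Omega$. If $m=1$ we are done, so suppose that $m\geq 2$.

Fix $a\in M$ and $e_1\in a$. If $G_a$ fixed $e_1$, then $G_a=G_{e_1}$ by maximality of $G_a$, contrary to \eqref{noalg}. So there is $h\in G_a$ with $e_2:=e_1^h\neq e_1$.

\medskip\noindent
\emph{Claim.} We have $e_1\equiv_Z e_2$ for every finite $Z\subseteq\Omega\setminus\{e_1,e_2\}$.

\medskip\noindent
\emph{Proof of Claim.} We may assume that $Z\supseteq a\setminus\{e_1,e_2\}$. Let $k_z$ $(z\in Z)$ be distinct positive multiples of $3$. By \eqref{noalg} and Neumann's lemma, we can choose for each $z\in Z$ a family of $k_z$ members $x$ of $M$ containing $z$, so that all the sets $x\setminus\{z\}$ are disjoint from each other and from $Z\cup a$. Let $X\subseteq M$ be the union of these families, and put $W=a\cup\bigcup X$.

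Choose $e\notin W\cup W^{h^{-1}}$ conjugate to $e_1$ over $(W\cup W^{h^{-1}})\setminus\{e_1\}$. Let $b\in M$ be obtained from $a$ by replacing $e_1$ by $e$. Then $b^h$ is obtained from $a$ by replacing $e_2$ by $e^h$, which lies outside $W$ and is conjugate to $e_2$ over $W\setminus\{e_2\}$. The members of $X$ avoid $e_1$ and $e_2$, so $b\equiv_X a\equiv_X b^h$. Also $c(a,b)=c(a,b^h)$. Hence $X\cup\{a,b\}\cong X\cup\{a,b^h\}$, and some $g\in G$ carries the first family to the second.

Each $z\in Z$ lies in the same number of members of the two families, namely $k_z$ or $k_z+2$. These numbers are distinct and at least $3$. Outside $Z$, the only element in more than one member of the first family is $e_2$, which lies in two; for the second family it is $e_1$. So $g$ fixes $Z$ pointwise and $e_2^g=e_1$. This proves the claim.

\medskip
Given such a set $Z$, choose $e'\neq e_2$ with $e'\equiv_{Ze_1}e_2$. The claim holds also for the conjugate pair $(e_1,e')$. Hence $(e_1,e_2)\equiv_Z(e',e_2)$ and $(e_1,e_2)\equiv_Z(e_1,e')\equiv_Z(e_2,e')$. Together these give $(e_1,e_2)\equiv_Z(e_2,e_1)$.

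Now choose distinct $e_3,e_4\notin a$ conjugate to $e_2$ over $e_1$, and put $D=a\setminus\{e_1,e_2\}$. By the last paragraph $G_D$ induces each transposition $(e_1\ e_i)$ on $\{e_1,\dots,e_4\}$, and hence every permutation of this set. So the sets $a_{ij}=D\cup\{e_i,e_j\}$ belong to $M$, and $\{a_{12},a_{13},a_{23}\}\cong\{a_{12},a_{13},a_{14}\}$. The unions of these two triples have different sizes, contrary to set-homogeneity.
\end{proof}

\section{Proof of Theorem~\ref{main}: recovering the circle}\label{seccircle}

Throughout this section $M$ is a countably infinite primitive binary structure which is set-homogeneous but not homogeneous. Parameter sets are now subsets of $M$.

\subsection{Twins}
Call a colour $d$ \emph{infinitesimal} if for every finite $X$ and $x\notin X$ there is $x'\neq x$ with $x'\equiv_X x$ and $c(x,x')=d$. Fix $x$. By transitivity, each colour which is not infinitesimal has a witness $X$ at $x$. Let $X_0$ be the union of these witnesses. Then
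\begin{equation}\label{small}
\text{all pairs from the orbit $x^{G_{X_0}}$ have infinitesimal colours.}
\end{equation}
This orbit is infinite by Proposition~\ref{rankone}, so infinitesimal colours exist.

To \emph{copy} a point $a$ of a finite set $A$, with an infinitesimal colour $d$, is to adjoin some $a'\equiv_{A\setminus\{a\}}a$ with $c(a,a')=d$. Repeated copying gives a set $\hat A$ divided into parts $A_a$ $(a\in A)$, and by induction every transversal is conjugate to $A$ as a tuple. If $\phi:A\to B$ is an isomorphism and we perform corresponding steps on $B$, then $\phi$ extends to an isomorphism $\hat A\to\hat B$.

\begin{lemma}\label{unique}
There is exactly one infinitesimal colour, and it is symmetric.
\end{lemma}

\begin{proof}
Assuming the contrary, we show that every isomorphism $\phi:A\to B$ between finite sets extends to an automorphism.

Suppose first that $d$ is infinitesimal and not symmetric. Always copying the latest point, expand the $j$th point of $A$ to a chain of colour $d$ and length $2^j$. Draw an arc from $x$ to $y$ when $c(x,y)=d$ and no point of $\hat A$ separates them. Two arcs from $x$ to $y,y'$ would give $c(y,y')=c(y',y)=d$. So out-degrees, and likewise in-degrees, are at most one. Along a directed path $x_1,\dots,x_k$ we have $c(x_1,x_k)=d$, so there are no cycles. Thus the components are directed paths. Each is a union of our chains, so they have distinct lengths, and $\hat A$ is rigid. Any $g\in G$ with $\hat A^g=\hat B$ therefore extends $\phi$.

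Suppose next that $d\neq d'$ are symmetric and infinitesimal. Copy each $a\in A$ once with colour $d'$. Then copy $a$ repeatedly with colour $d$, to obtain a set $J_a\ni a$ in which all pairs have colour $d$. Arrange that the sizes $|J_a|$ are distinct and at least $2$. Suppose that $x\in A_a$ and $y\notin A_a$ have $c(x,y)=d$. Some $w\in A_a$ has $c(w,x)=d'$, whereas $c(w,y)=d$. So the non-trivial $d$-twin classes of $\hat A$ are exactly the $J_a$. Any $g\in G$ with $\hat A^g=\hat B$ therefore maps each $a$ into the part $B_{a^\phi}$. Since transversals of $\hat B$ are conjugate to $B$, again $\phi$ extends.
\end{proof}

From now on $d$ is the infinitesimal colour and twins are $d$-twins. Pairs of colour $d$ are \emph{close}, and a \emph{clique} is a set of pairwise close points.

\begin{lemma}\label{classes}
If $\phi:A\to B$ is an isomorphism between finite sets, there is $g\in G$ with $K^g=K^\phi$ for every twin class $K$ of $A$.
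\end{lemma}

\begin{proof}
Let the classes be $K_1,\dots,K_r$, and fix distinct integers $l_i\geq|K_i|$. By copying we can enlarge the classes to any sizes we wish. Applying Fact~\ref{facts}(ii) to a large enlargement, we find in its classes subsets $K_i^*$ of size $l_i$ such that all tuples $(J_1,\dots,J_r)$ with $J_i\subseteq K_i^*$ and $|J_i|=|K_i|$ lie in one $G$-orbit.

Now enlarge $A$ and $B$ so that their classes have sizes $l_i$. Each of the resulting sets is carried to $\bigcup K_i^*$ by an automorphism, which must match the classes according to size. So $(K_1,\dots,K_r)$ and $(K_1^\phi,\dots,K_r^\phi)$ both lie in the orbit above.
\end{proof}

Since $M$ is not homogeneous, it is not a clique. So by primitivity $M$ itself has no twins. It follows that every finite set lies in a finite set without twins: adjoin a separating point for each close pair, and take representatives of the twin classes which include the original points.

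\subsection{Cells}
For finite $C$ and $x\notin C$, put
\[
P(x/C)=\{y\notin C: c(z,y)=c(z,x)\text{ for all }z\in C\}.
\]
This contains the infinite orbit $x^{G_C}$. We call it a \emph{cell over $C$} if it is a clique and $x$ has no twin in $C\cup\{x\}$.

For every finite $X$, each $x\notin X$ lies in a cell over some $C\supseteq X$. Indeed, choose $C\supseteq X\cup X_0$, with $x\notin C$, so that $C\cup\{x\}$ has no twins. Then $P(x/C)=x^{G_C}$ by Lemma~\ref{classes}, and this is a clique by \eqref{small}.

\begin{lemma}\label{highly}
If $P$ is a cell over $C$, then $G_C$ is highly homogeneous on $P$.
\end{lemma}

\begin{proof}
Put two given $k$-subsets of $P$ in a finite set $J'\subseteq P$ with $|J'|>|C|$. By Ramsey's theorem there is $J\subseteq P$ of the same size whose $k$-subsets lie in one $G_C$-orbit. Some $g\in G$ maps $C\cup J$ to $C\cup J'$. The largest twin classes of these sets are $J$ and $J'$, so $J^g=J'$ and $C^g=C$. Thus $g$ normalises $G_C$, and the $k$-subsets of $J'$ lie in one $G_C$-orbit too.
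\end{proof}

A cell over $C$ is \emph{ordered} if $G_C$ preserves a linear order on it. By Lemma~\ref{highly} this order is dense, has no endpoints, and is unique up to reversal.

\begin{lemma}\label{ordered}
Every finite clique lies in an ordered cell.
\end{lemma}

\begin{proof}
Suppose first that $G_C$ is highly transitive on every cell over $C$, for all $C$. Let $K$ be a twin class of a finite set $A$. Take a cell which contains a point of $K$, over some $C\supseteq A\setminus K$, and a subset $K'$ of it with $|K'|=|K|$. Then $G_{A\setminus K}$ induces $\Sym(K')$. By Lemma~\ref{classes}, some automorphism maps $K$ to $K'$ and preserves the set $A\setminus K$. So $G_{A\setminus K}$ also induces $\Sym(K)$. Together with Lemma~\ref{classes}, this makes $M$ homogeneous, a contradiction.

By Fact~\ref{facts}(iii), there is therefore a cell $P$, over some $C$, on which $G_C$ preserves a linear or circular order up to reversal. The stabiliser in $G_C$ of three points of $P$ preserves a linear order on the rest of $P$. Take a cell containing a fourth point of $P$, over a set containing $C$ and the three points. It lies in $P$ and is ordered. It contains cliques of every finite size, so the lemma follows by set-homogeneity.
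\end{proof}

\begin{lemma}\label{convex}
Let $P$ be an ordered cell over $C$.
\begin{enumerate}[(i)]
\item If a cell $Q$ over $D$ meets $P$, then $P\cap Q$ is an ordered cell over $C\cup D$, and is convex in $P$. If $Q$ is ordered too, the two orders on $P\cap Q$ agree up to reversal.
\item If $z\notin P$, each non-empty set $\{y\in P:c(z,y)=\gamma\}$ is a cell over $C\cup\{z\}$, and is convex in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in P\cap Q$ we have $P\cap Q=P(x/C\cup D)$, and this is clearly an ordered cell. Let $y\in P\setminus Q$. Then $y$ is close to all points of $P\cap Q$. Also $y$ is not a twin of $x$ in $C\cup D\cup\{x,y\}$, because either $y\in D$ or some point of $D$ separates $x,y$. So $P\cap Q$ is a cell over $C\cup D\cup\{y\}$. By Lemma~\ref{highly} it is a single orbit of the stabiliser of this set, and hence lies on one side of $y$. This proves convexity. The last assertion follows from the uniqueness of the order.

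(ii) This is trivial if $z\in C$. Otherwise a point of $C$ separates $z$ from the points of $P$, so the set is a cell over $C\cup\{z\}$, and (i) applies.
\end{proof}

\begin{lemma}\label{nobranch}
Let $P,Q$ be ordered cells whose orders agree on $I=P\cap Q\neq\varnothing$. Then $I$ is not bounded above in both $P$ and $Q$.
\end{lemma}

\begin{proof}
Suppose that $u\in P$ and $v\in Q$ lie above $I$. We claim that they are not close. If they are, choose $x<x'$ in $I$, and an ordered cell $Q'$ containing the clique $\{x,x',u,v\}$, with $x<x'$ in $Q'$. By Lemma~\ref{convex}(i), both $u$ and $v$ lie above $x'$ in $Q'$. If $u<v$ there, then convexity of $Q\cap Q'$ gives $u\in Q$. If $v<u$, then similarly $v\in P$. Both are impossible, which proves the claim.

Let $P$ be over $C$. For $v\in M$, let $\kappa(v)$ be the least initial segment of $P$ containing all points of $P$ close to $v$. The map $\kappa$ is $G_C$-equivariant. By the claim it takes one value, a proper non-empty initial segment, at the infinitely many $v\in Q$ above $I$. This value has infinite $G_C$-orbit, since $G_C$ is transitive on $P$. So the corresponding fibre of $\kappa$ is an element $e\in M^{\rm eq}\setminus\acl(C)$. The fibre is infinite, so contains some $v\notin\acl(Ce)$. As $e\in\dcl(Cv)$, we get $\rk(v/C)\geq2$, contrary to Proposition~\ref{rankone}.
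\end{proof}

\subsection{Gluing the cells}
For an ordered cell $P$, let $\overline P\cong\R$ be its Dedekind completion, without endpoints. If $P$ and $Q$ meet, then by Lemma~\ref{convex} the completion of $P\cap Q$ is an open interval in both $\overline P$ and $\overline Q$. Identify these two intervals. The identifications are transitive, since inside $\overline Q$ the completions of $P\cap Q$ and $Q\cap Q'$ meet in the completion of $P\cap Q\cap Q'$. We obtain a space $S$ covered by countably many open \emph{charts} $\overline P$. It contains $M$ as a dense subset, with $\overline P\cap M=P$, and $G$ acts on it by homeomorphisms.

Two distinct points of $\overline P$ and $\overline Q$ without disjoint neighbourhoods would have to be the same end of $P\cap Q$ in the two charts. Lemma~\ref{nobranch}, applied to the given orders and to their reverses, excludes this. So $S$ is a Hausdorff $1$-manifold. Its components induce a congruence on $M$ with infinite classes, so $S$ is connected. Hence $S$ is a line or a circle.

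Let $H$ be the group of orientation-preserving elements of $G$. It has index at most two, so is transitive on $M$ by primitivity. It contains $G_C$ whenever there is an ordered cell over $C$.

\begin{lemma}\label{circle}
For some $n\geq3$, we can identify $S$ with $\R/n\Z$ so that the following hold.
\begin{enumerate}[(i)]
\item Elements of $H$ commute with $t\mapsto t+1$, and elements of $G\setminus H$ conjugate it to its inverse.
\item For $x\in M$, the set of fixed points of $H_x$ in $S$ is $x+\Z$.
\item No two points of $M$ differ by an integer, and two points are close if and only if their distance is less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $M$ and the charts to the universal cover $\R$ of $S$. Let $\widetilde M$ be the preimage of $M$, and $\widetilde H$ the group of all lifts of elements of $H$. Call a pair $x<y$ from $\widetilde M$ \emph{short} if it lies in a lifted chart. By Lemma~\ref{ordered}, the short pairs project onto the close pairs. By Lemma~\ref{highly} and transitivity of $H$, they form one $\widetilde H$-orbit. Put
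\[
\tau(x)=\sup\{y:(x,y)\text{ is short}\},\qquad \tau^-(y)=\inf\{x:(x,y)\text{ is short}\}.
\]
These are finite. This is clear if $S$ is a circle; if $S$ is a line, it follows from transitivity, since $M$ is not a clique. Both functions are non-decreasing and commute with $\widetilde H$. A pair $x<y$ is short exactly when $y<\tau(x)$, and also exactly when $\tau^-(y)<x$.

If $x<y$ and $\tau(x)=\tau(y)$, then $(x,y)$ is short. So $\tau$ takes equal values on every short pair, and is constant, which is absurd. Thus $\tau$, and similarly $\tau^-$, is strictly increasing. If the image of $\tau$ missed an interval, then $\tau^-$ would be constant there. So $\tau$ extends to an increasing homeomorphism of $\R$ commuting with $\widetilde H$, whose inverse extends $\tau^-$. It induces a homeomorphism of $S$, also called $\tau$, which is inverted by the elements of $G\setminus H$.

Let $x\in M$. The group $H_x$ has finitely many orbits on $M$ and preserves each interval between its fixed points. So it has only finitely many fixed points in $S$, say $n$. They are permuted by $\tau$, so $S$ is a circle. As $H_x$ is transitive on the points of $M$ between $x$ and $\tau(x)$, the next fixed point after $x$ is $\tau(x)$. Hence $\tau^n$ moves $x$ exactly once round the circle. By transitivity and continuity it does this to every point of $S$. We may therefore choose coordinates in which $S=\R/n\Z$ and $\tau(t)=t+1$.

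This gives (i), (ii) and the description of the close pairs. A point of $M$ fixed by $H_x$ has finite $G_x$-orbit, so equals $x$ by Proposition~\ref{rankone}. Finally $n\geq3$, as $M$ is not a clique.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
By Proposition~\ref{examples}, it remains to identify the structure $M$ studied in this section. By Lemma~\ref{circle} its domain carries a copy of $S(n)$. Elements of $H$ preserve indices, and elements of $G\setminus H$ replace $i$ by $-1-i$.

Fix $x\in M$, and consider the points of $S$ near which the function $c(x,\cdot)$ is not constant. There are none in a chart containing $x$, and by Lemma~\ref{convex}(ii) there are finitely many in any other chart. By compactness they form a finite set. This set is invariant under $H_x$, so is fixed pointwise by $H_x$, and hence lies in $x+\Z$. Since $H$ is transitive, the colour of a pair of index $i$ therefore depends only on $i$; call it $\gamma_i$. We have $\gamma_0=\gamma_{-1}=d$. By set-homogeneity, $\gamma_i=\gamma_j$ implies $j\in\{i,-1-i\}$.

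Suppose that $G=H$. By Lemma~\ref{classes}, every isomorphism between pairs which are not close extends to an automorphism. So $\gamma_1,\dots,\gamma_{n-2}$ are distinct, and $M$ is $T(n)$. For $n=3$ this is $R(3)$.

Suppose that $G\neq H$. Then $\gamma_i=\gamma_{-1-i}$ for all $i$, so $M$ is $R(n)$. Assume that $n$ is even, and take an ordered cell $P$, over $C$ say, whose chart contains $x+n/2$. Then $x\notin P$, as $n\geq 4$. The points $y\in P$ with $c(x,y)=\gamma_{n/2}=\gamma_{n/2-1}$ form a cell over $C\cup\{x\}$, and hence an orbit of $G_{C\cup\{x\}}\leq H_x$. But they lie on both sides of the fixed point $x+n/2$ in $\overline P$. This contradiction shows that $n$ is odd. \qed

\section{A set-homogeneous structure which is not homogenizable}\label{secwild}

We now prove Theorem~\ref{wild}. The obstruction to homogenizability is a parity condition on long cycles, as in an example of Cherlin and Lachlan \cite{cl}. We store the parity in the cyclic orientations of $3$-element sets. Since $\Z_3$ and $\Sym(3)$ have the same orbits on subsets, this does not interfere with set-homogeneity.

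\subsection*{The construction}
Let $U$ be a countably infinite set. A \emph{label} is a tuple $(u_1,u_2,u_3,u_4;\epsilon_3,\epsilon_4)$, where the $u_k\in U$ are distinct and $\epsilon_3,\epsilon_4\in\{\pm1\}$. Take a countable set $V$ of \emph{nodes}, with infinitely many nodes bearing each label. A node $\mu$ \emph{watches} a node $\nu$ if $u_3(\mu)=u_1(\nu)$ and $u_4(\mu)=u_2(\nu)$.

For each such pair choose $t(\mu,\nu)\in\Z_3$, so that the following extension property holds. Given a finite $F\subseteq V$, a label, and any prescribed values of $t$ on the watching pairs between $F$ and a node with that label, some node outside $F$ has that label and those values. Independent uniform random choices achieve this with probability one.

Let $M=V\times\Z_3$. If $\mu$ watches $\nu$, we say that $\mu$ \emph{reads} the point $(\nu,i)$ as
\[
\epsilon_3(\mu)\epsilon_4(\mu)\,i+t(\mu,\nu)\in\Z_3 .
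\]
The language has a binary relation for each of the following conditions on two points $(\mu,j)$ and $(\nu,i)$:
\begin{itemize}
\item $\mu=\nu$;
\item $u_k(\mu)=u_l(\nu)$, for $k,l\in[4]$;
\item $u_k(\mu)=u_l(\nu)$ and $\epsilon_k(\mu)=\epsilon_l(\nu)$, for $k,l\in\{3,4\}$;
\item $\mu$ watches $\nu$ and reads $(\nu,i)$ as $r$, for $r\in\Z_3$.
\end{itemize}

Let $\pi\in\Sym(U)$ and $\alpha:U\to\{\pm1\}$. They transform labels by $u_k\mapsto u_k^\pi$ and $\epsilon_k\mapsto\alpha(u_k)\epsilon_k$. Consider maps on $F\times\Z_3$, for $F\subseteq V$, of the form
\begin{equation}\label{map}
(\nu,i)\mapsto\bigl(\nu',\ \alpha(u_1(\nu))\,\alpha(u_2(\nu))\,i+b_\nu\bigr),
\end{equation}
where $b_\nu\in\Z_3$, and $\nu\mapsto\nu'$ is injective and transforms labels as above. If $\mu,\nu\in F$ and $\mu$ watches $\nu$, then the signs $\alpha$ cancel, so the change in the reading of $(\nu,i)$ does not depend on $i$. Call the map a \emph{$(\pi,\alpha)$-map} if all these changes are zero.

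By the extension property, a finite $(\pi,\alpha)$-map can be extended to one with any given node in its domain, or in its range. By back-and-forth it extends to an automorphism of $M$.

\begin{lemma}
$M$ is set-homogeneous and transitive.
\end{lemma}

\begin{proof}
Let $\phi:A\to B$ be an isomorphism between finite sets, and let $F$ be the set of nodes occurring in $A$. By the first three kinds of relation, $\phi$ induces an injection $\nu\mapsto\nu'$ on $F$ which transforms labels according to some pair $(\pi,\alpha)$. We choose the constants $b_\nu$ in \eqref{map}.

Suppose that $\nu$ is watched by a member of $F$. As $\phi$ preserves readings, there is a unique $b_\nu$ for which \eqref{map} agrees with $\phi$ on the points of $A$ over $\nu$. With this choice, the readings of points over $\nu$ by all members of $F$ are preserved. If $\nu$ is not watched by a member of $F$, there is no constraint on $b_\nu$. Subsets of $\Z_3$ of equal size are translates of each other, so we can choose $b_\nu$ to carry the points of $A$ over $\nu$ onto those of $B$ over $\nu'$.

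The result is a $(\pi,\alpha)$-map taking $A$ to $B$. Transitivity follows, since all one-point substructures are isomorphic.
\end{proof}

\subsection*{Proof of Theorem~\ref{wild}}
It suffices to find, for each $k\geq3$, two tuples in different $G$-orbits whose corresponding subtuples of length less than $k$ lie in the same orbits.

Take distinct $v_1,\dots,v_k\in U$, with subscripts read modulo $k$. Choose nodes $\nu_j$ with $u_1(\nu_j)=v_j$ and $u_2(\nu_j)=v_{j+1}$, and with $u_3(\nu_j),u_4(\nu_j)\notin\{v_1,\dots,v_k\}$. None of them watches another. Let $\bar x$ list the $k$ pairs $((\nu_j,0),(\nu_j,1))$, and let $\bar y$ be obtained by reversing the first pair.

A subtuple of length less than $k$ omits some node $\nu_j$. If $j=1$, the corresponding subtuples of $\bar x$ and $\bar y$ are equal. Otherwise let $\pi$ be the identity, and let $\alpha$ be $-1$ exactly on $v_2,\dots,v_j$. The map which sends $(\nu_1,i)$ to $(\nu_1,1-i)$, and fixes the points over $\nu_l$ for $l\neq1,j$, is a $(\pi,\alpha)$-map. So the subtuples lie in the same orbit.

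Finally, consider the following $G$-invariant property of such a list of pairs. There are nodes $\mu_1,\dots,\mu_k$, with $u_4(\mu_j)=u_3(\mu_{j+1})$ and $\epsilon_4(\mu_j)=\epsilon_3(\mu_{j+1})$, such that $\mu_j$ watches the node of the $j$th pair and reads its second point as one more than its first. The tuple $\bar x$ has this property: take all the signs to be $+1$. For $\bar y$, it would require $\epsilon_3(\mu_j)\epsilon_4(\mu_j)$ to be $-1$ for $j=1$ and $+1$ for the other $j$. This is impossible, since the product of these $k$ numbers is $1$. \qed

\section{Concluding remarks}

Theorem~\ref{main} is specific to binary languages: the non-homogeneous set-homogeneous hypergraphs of \cite{ahm} have primitive automorphism groups, and three of the four are built from trees.

The results of Section~\ref{secrank} do not use primitivity, and may serve as a starting point for imprimitive binary structures. In view of Theorem~\ref{wild}, a general result would have to take a weaker form than homogenizability.

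\begin{problem}
Is every countable set-homogeneous binary structure a first-order reduct of a homogeneous structure in a finite relational language?
\end{problem}

Our method depends on copying points, and gives no information about finite structures. Thus the following common extension of Theorem~\ref{main} and the primitive case of the finite classification in \cite{gmpr} is not addressed here.

\begin{problem}
Extend Theorem~\ref{main} to finite primitive binary structures with any number of colours.
\end{problem}

\begin{thebibliography}{99}
\bibitem{ahm} A. Assari, N. Hosseinzadeh and D. Macpherson, Set-homogeneous hypergraphs, \emph{J. London Math. Soc.} 108 (2023); arXiv:2202.09613.
\bibitem{cam76} P. J. Cameron, Transitivity of permutation groups on unordered sets, \emph{Math. Z.} 148 (1976), 127--139.
\bibitem{camtree} P. J. Cameron, Some treelike objects, \emph{Quart. J. Math. Oxford} 38 (1987), 155--183.
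\bibitem{cambook} P. J. Cameron, \emph{Oligomorphic permutation groups}, Cambridge University Press, 1990.
\bibitem{cherlin} G. Cherlin, The classification of countable homogeneous directed graphs and countable homogeneous $n$-tournaments, \emph{Mem. Amer. Math. Soc.} 131 (1998), no.~621.
\bibitem{ch} G. Cherlin and E. Hrushovski, \emph{Finite structures with few types}, Princeton University Press, 2003.
\bibitem{cl} G. Cherlin and A. H. Lachlan, Stable finitely homogeneous structures, \emph{Trans. Amer. Math. Soc.} 296 (1986), 815--850.
\bibitem{cov} J. Covington, Homogenizable relational structures, \emph{Illinois J. Math.} 34 (1990), 731--743.
\bibitem{dgms} M. Droste, M. Giraudet, D. Macpherson and N. Sauer, Set-homogeneous graphs, \emph{J. Combin. Theory Ser. B} 62 (1994), 63--95.
\bibitem{enomoto} H. Enomoto, Combinatorially homogeneous graphs, \emph{J. Combin. Theory Ser. B} 30 (1981), 215--223.
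\bibitem{goode} J. B. Goode, Some trivial considerations, \emph{J. Symbolic Logic} 56 (1991), 624--631.
\bibitem{grs} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey theory}, second edition, Wiley, 1990.
\bibitem{gmpr} R. Gray, D. Macpherson, C. E. Praeger and G. F. Royle, Set-homogeneous directed graphs, \emph{J. Combin. Theory Ser. B} 102 (2012), 474--520; arXiv:1011.4216.
\bibitem{kop} V. Koponen, Binary primitive homogeneous simple structures, \emph{J. Symbolic Logic} 82 (2017); arXiv:1507.07360.
\bibitem{mac} D. Macpherson, Interpreting groups in $\omega$-categorical structures, \emph{J. Symbolic Logic} 56 (1991), 1317--1324.
\bibitem{ronse} C. Ronse, On homogeneous graphs, \emph{J. London Math. Soc.} 17 (1978), 375--379.
\bibitem{simon} P. Simon, NIP $\omega$-categorical structures: the rank 1 case, \emph{Proc. London Math. Soc.} 125 (2022); arXiv:1807.07102.
\end{thebibliography}

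\end{document}
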